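\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\Alg}[1]{\mathrm{Alg}(#1)}
\newcommand{\wt}{\mathbin{\bar\otimes}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Nest subalgebras of von Neumann algebras]{Similarity and Morita equivalence of nest subalgebras of von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\theta$ be an order isomorphism between two nests in a von Neumann algebra $M$. We prove that an invertible element of $M$ implements $\theta$ if and only if $\theta$ preserves the Murray--von Neumann classes of intervals and is implemented by a partial isometry on the injective parts of the nests. The invertible element can be taken arbitrarily close to a unitary. This extends the Similarity Theorem of Andersen, Larson and Davidson to all von Neumann algebras, with no countability assumption. As a consequence we classify nest subalgebras of factors up to isomorphism and up to weak$^*$ Morita equivalence.
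\end{abstract}

\maketitle

\section{Introduction}

The weak$^*$ Morita equivalence of Blecher and Kashyap \cite{bk} carries Rieffel's theory for von Neumann algebras \cite{rief} over to dual operator algebras. Eleftherakis \cite{ele} proved that two nest algebras are equivalent in this sense exactly when their nests are order isomorphic. His theorem is the Morita counterpart of the Similarity Theorem, which Davidson \cite{dav84} obtained after work of Andersen \cite{and} and Larson \cite{lar}: an isomorphism between separably acting nests which preserves the dimensions of intervals is implemented by a small compact perturbation of a unitary.

Von Neumann algebras and nest algebras are the two extreme cases of the nest subalgebras of von Neumann algebras, studied by Gilfeather and Larson \cite{gl}. In a finite von Neumann algebra similar nests are unitarily equivalent, by Arveson's factorization theorem \cite{arv67}. Pitts \cite{pitts} determined which nests in a factor have the factorization property. He also compared similarity with unitary equivalence for the nests which he called injective; see also \cite{dj}. Compact perturbations in semifinite algebras were studied in \cite{klw}. To our knowledge, no classification up to similarity or up to Morita equivalence has been available in any factor of type II$_\infty$ or III.

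In this paper we solve the similarity problem in an arbitrary von Neumann algebra $M$. Every nest in $M$ has an injective part: the projection spanned by the supports of the normal states which commute with the nest. In $B(H)$ it is the sum of the atoms, and in a finite algebra it is the identity. We prove (Theorem \ref{main}) that a nest isomorphism is implemented by an invertible element of $M$ if and only if it sends intervals to equivalent intervals and is implemented by a partial isometry on the injective parts. If $M$ is $\sigma$-finite and semifinite, the invertible element can be chosen to be a unitary plus a small operator which is compact relative to $M$. The theorem also covers $B(H)$ for nonseparable $H$.

We do not use the classical Similarity Theorem. The proofs of that theorem rest on compact operators, which a type III factor does not have. Our main tool, proved in section 2, is an exact decomposition $I=\sum_n b_na_n$, valid in the $\sigma$-finite case away from the injective part. Here each $a_n$ and $b_n$ is strictly upper triangular for a finite subnest, and the column $(a_n)$ and the row $(b_n)$ have norm close to $1$. It plays the role of the approximate decomposition of the identity in \cite[Theorem 2.5]{ele}. We obtain it by applying analytic functions to one accretive operator. The idea of using accretive operators in place of positive ones is taken from Blecher and Read \cite{br}.

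In section 3 we prove the similarity theorem. As in \cite{and}, \cite{arv83} it is deduced from an absorption theorem. The last step of the absorption is the Eilenberg swindle, familiar from stable isomorphism theorems \cite{ep}.

In section 4 we classify nest subalgebras of factors up to Banach algebra isomorphism and up to weak$^*$ Morita equivalence. For type I factors the second classification is the theorem of Eleftherakis.

In section 5 we show by a counterexample that the injective part cannot be omitted from any of these results.

\bigskip

We now fix our terminology; the background can be found in \cite{bm}, \cite{dav}, \cite{kr}. Let $M\subset B(H)$ be a von Neumann algebra. The symbols $\sim$ and $\precsim$ denote Murray--von Neumann equivalence and subequivalence in $M$, and $c(p)$ is the central support of $p$. By \cite[Theorem 6.3.4]{kr},
\begin{equation}\label{comp}
p \text{ $\sigma$-finite},\quad q \text{ properly infinite},\quad c(p)\le c(q)\quad\Longrightarrow\quad p\precsim q .
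\end{equation}
If $x\in qMp$ and $y\in pMq$ satisfy $yx=p$, $xy=q$, then $p\sim q$ by polar decomposition. We write $[V]$ for the closed span of a set of vectors $V$, and SOT for the strong operator topology.

A \textbf{nest} in $M$ is a totally ordered set $\cl N$ of projections of $M$ which contains $0,I$ and is closed under suprema and infima. Its \textbf{intervals} are the projections $Q-P$ with $P\le Q$ in $\cl N$, and its \textbf{atoms} are the minimal nonzero intervals. The \textbf{nest subalgebra} of $\cl N$ is
$$M\cap\Alg{\cl N}=\{x\in M: P^\bot xP=0 \text{ for all } P\in\cl N\},$$
and its \textbf{diagonal} is $M\cap\cl N'$. A \textbf{nest isomorphism} is an order preserving bijection $\theta$ between nests. An invertible operator $S$ \textbf{implements} $\theta$ if $SPH=\theta(P)H$ for all $P$.

\begin{definition}
A positive normal functional $\phi$ on $M$ is called \textbf{$\cl N$-central} if $\phi(Px)=\phi(xP)$ for all $x\in M$, $P\in\cl N$. The \textbf{injective part} of $\cl N$ is the supremum of the supports of these functionals.
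\end{definition}

In $B(H)$ the density of an $\cl N$-central functional commutes with $\cl N$. Its eigenspaces for nonzero eigenvalues are finite dimensional, so they are spanned by vectors lying in atoms. Conversely every vector in an atom gives an $\cl N$-central functional. Thus the injective part is the sum of the atoms.

\begin{definition}\cite{bk}
Two unital dual operator algebras $A,B$ are \textbf{weak$^*$ Morita equivalent} if $A\cong Y\otimes^{\sigma h}_BX$ and $B\cong X\otimes^{\sigma h}_AY$ as dual operator bimodules, for some dual operator $B$--$A$ bimodule $X$ and $A$--$B$ bimodule $Y$.
\end{definition}

This is an equivalence relation, and $A$ is equivalent to $A\wt B(L)$ for every Hilbert space $L$ \cite{bk}. We only need the following description of it. Let $A\subset B(H)$, $B\subset B(K)$ be unital $w^*$-closed algebras. A \textbf{context} for $A,B$ is a pair of $w^*$-closed spaces $X\subset B(H,K)$, $Y\subset B(K,H)$ such that
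$$BXA\subset X,\quad AYB\subset Y,\quad YX\subset A,\quad XY\subset B,$$
such that $I_K$ is the $w^*$-limit of a net $(x_\mu y_\mu)$, with $x_\mu$ a finite contractive row over $X$ and $y_\mu$ a finite contractive column over $Y$, and such that the same holds for $I_H$ with $X,Y$ interchanged. Algebras with a context are weak$^*$ Morita equivalent. Conversely, if $A\subset B(H)$ is weak$^*$ Morita equivalent to $B$, then $A$ and $\beta(B)$ have a context for some normal completely isometric representation $\beta$ of $B$. See \cite[Theorem 3.3 and section 4]{bk} and the proof of \cite[Theorem 3.4]{ele}.

\section{A density theorem for nest subalgebras}

Throughout this section $\cl N$ is a nest in a von Neumann algebra $M\subset B(H)$, with nest subalgebra $A$, diagonal $D$ and injective part $z$. We also fix a norm closed, $w^*$-dense, two-sided ideal $\cl K$ of $M$; the choice $\cl K=M$ is allowed. A projection $e\in D$ is called \textbf{null} if $ez=0$. For a finite subnest $F$ we put
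$$J_F=\sum_{P\in F}PMP^\bot,\qquad \Delta_F(x)=\sum_{E\text{ atom of }F}ExE\quad(x\in M).$$
The space $J_F$ is an ideal of $A$ and a bimodule over $M\cap F'$, and $\Delta_F$ is multiplicative on $A$. The union $J=\bigcup_FJ_F$ is an ideal of $A$. Since $Px-xP=PxP^\bot-P^\bot xP$, a positive normal functional is $\cl N$-central if and only if it vanishes on $J$.

The goal of the section is Theorem \ref{partition}. We begin with two lemmas on the injective part.

\begin{lemma}\label{basic}
(i) The projection $z$ belongs to the center of $D$.

(ii) For a projection $p\in D$, the injective part of the nest $p\cl N$ in $pMp$ is $pz$.

(iii) A nonzero null projection $p$ is properly infinite, and there is $P\in\cl N$ with $c(pP)c(pP^\bot)\ne0$.
\end{lemma}
\textbf{Proof} (i) An $\cl N$-central functional is invariant under conjugation by the unitaries $2P-I$, so its support lies in $D$. The set of these functionals is invariant under conjugation by the unitaries of $D$.

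(ii) Let $z'$ be the injective part of $p\cl N$. If $\phi$ is $p\cl N$-central then $\phi(p\,\cdot\,p)$ is $\cl N$-central, so $z'\le pz$. An $\cl N$-central functional restricts to a $p\cl N$-central one and therefore vanishes at $p-z'$. Hence $(p-z')z=0$.

(iii) If $cp$ were nonzero and finite for a central projection $c$ of $M$, a normal tracial state of $cpMcp$ would contradict (ii). If $c(pP)c(pP^\bot)=0$ for all $P$, then $p\cl N$ lies in the center of $pMp$, which again contradicts (ii). $\qquad\Box$

\medskip

For $z=I$ the next lemma goes back to \cite{arv67}.

\begin{lemma}\label{phi}
There is a normal $D$-bimodule map $\Phi:M\to Dz$ with $\Phi(I)=z$ which is multiplicative on $A$.
\end{lemma}
\textbf{Proof} Let $\phi$ be $\cl N$-central and $\|x\|_\phi=\phi(x^*x)^{1/2}$. We have $\phi\circ\Delta_F=\phi$ for every $F$. So for $F\subset G$ we get $\phi(\Delta_G(x)^*\Delta_F(x))=\|\Delta_G(x)\|_\phi^2$, and
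$$\|\Delta_F(x)-\Delta_G(x)\|_\phi^2=\|\Delta_F(x)\|_\phi^2-\|\Delta_G(x)\|_\phi^2 .$$
The bounded net $(\Delta_F(x))_F$ is thus Cauchy for $\|\cdot\|_\phi$, and it converges pointwise on the range of the support of $\phi$. These ranges span $zH$, so
$$\Phi(x)=\text{SOT-}\lim_F\Delta_F(x)z$$
exists. It commutes with $\cl N$, hence lies in $Dz$, and it is also the limit of $z\Delta_F(x)z$. So $\Phi$ is a positive $D$-bimodule map. It is normal, because $\phi\circ\Phi=\phi$ for all $\cl N$-central $\phi$, and these form a faithful family on $Dz$. Finally, for $a,b\in A$,
$$\Phi(ab)=\lim_F\Delta_F(a)\Delta_F(b)z=\lim_F\Delta_F(a)z\Phi(b)=\Phi(a)\Phi(b).\qquad\Box$$

\begin{lemma}\label{density}
If $z=0$, then $I$ is the SOT limit of a net of contractions in $J\cap\cl K$.
\end{lemma}
\textbf{Proof} We first show that a normal functional $\omega$ which vanishes on $J$ vanishes at $I$. After ampliation, $\omega(x)=\langle x\xi,\eta\rangle$ with $\eta\perp[J\xi]$. Let $\xi'$ be the component of $\xi$ orthogonal to $[J\xi]$. Then $J\xi'\subset[J\xi]$, so the vector functional of $\xi'$ is $\cl N$-central. Hence $\xi'=0$ and $\omega(I)=\langle\xi,\eta\rangle=0$.

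Now let $\omega$ be any normal functional. Extend $\omega|_J$ to $\psi\in M^*$ with the same norm, and let $\psi_0$ be the normal part of $\psi$. The projection of $M^*$ onto $M_*$ is a contractive $M$-bimodule map \cite[section III.2]{tak}. Since $\psi-\omega$ vanishes on each $PMP^\bot$, so does its normal part $\psi_0-\omega$. By the first paragraph,
$$|\omega(I)|=|\psi_0(I)|\le\|\omega|_J\|.$$
By the bipolar theorem $I$ is in the $w^*$-closure of the unit ball of $J$.

If $x$ is a contraction in $J_F$ and $(k_i)$ is an approximate unit of $\cl K$, the contractions $\Delta_F(k_i)x\in J_F\cap\cl K$ converge to $x$ in SOT. So $I$ is in the $w^*$-closure of the unit ball of $J\cap\cl K$, and by convexity in its SOT closure. $\qquad\Box$

\begin{lemma}\label{accretive}
If $z=0$ and $M$ is $\sigma$-finite, the norm closure of $J\cap\cl K$ contains an operator $r$ with dense range such that $\|I-r\|\le1$.
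\end{lemma}
\textbf{Proof} We may assume that $M$ has a separating vector $\xi_0$. Choose contractions $x_n\in J\cap\cl K$ with $\|(I-x_n)\xi_0\|\le2^{-n}$, and put
$$h_m=\sum_{n=1}^m(I-x_n),\qquad r_m=(I+h_m)^{-1}.$$
The Neumann series shows that $r_m$ exists, belongs to $A$ and is a contraction. Let $r\in A$ be a $w^*$-cluster point of $(r_m)$.

For $\xi\in M'\xi_0$ the sequence $(h_m\xi)$ converges in norm to some $\eta$. Since $\xi=r_m(\xi+h_m\xi)$, we get $\xi=r(\xi+\eta)$. So $r$ has dense range.

A contraction $x$ satisfies $\|(I-x)\eta\|^2\le2\re\langle(I-x)\eta,\eta\rangle$ for all $\eta$. Taking $\eta=r_m\xi$ gives, for every $\xi\in H$,
$$\|r_m\xi\|^2+\frac12\sum_{n=1}^m\|(I-x_n)r_m\xi\|^2\le\re\langle\xi,r_m\xi\rangle .$$
The norm is weakly lower semicontinuous, so
\begin{equation}\label{key}
\|r\xi\|^2+\frac12\sum_{n=1}^\infty\|(I-x_n)r\xi\|^2\le\re\langle\xi,r\xi\rangle\le\|\xi\|^2 .
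\end{equation}
In particular $\|(I-r)\xi\|\le\|\xi\|$. By (\ref{key}) and convexity we also have
$$\Big\|r\xi-\frac1m\sum_{n=1}^mx_nr\xi\Big\|^2\le\frac1m\sum_{n=1}^m\|(I-x_n)r\xi\|^2\le\frac2m\|\xi\|^2 .$$
Since $x_nr\in J\cap\cl K$, the operator $r$ is in the norm closure of $J\cap\cl K$. $\qquad\Box$

\begin{theorem}\label{partition}
Let $e$ be a $\sigma$-finite null projection and $\epsilon>0$. There are sequences $(a_n),(b_n)$ in $eJe$ such that $\sum_nb_na_n=e$ and such that the operators
$$\sum_na_n^*a_n-e,\qquad\sum_nb_nb_n^*-e$$
belong to $\cl K$ and have norm less than $\epsilon$. All three series converge in SOT.
\end{theorem}
\textbf{Proof} By Lemma \ref{basic}(ii) we may pass to $eMe$ and assume $e=I$. Fix a number $\ell\ge2$, and define a function $s$ in the disc algebra by
$$s(\zeta)=\Big(\ell+\log\frac2{1-\zeta}\Big)^{-1},\qquad s(1)=0.$$
The logarithm has nonnegative real part, and its imaginary part has modulus at most $\pi/2$. So for $\zeta\neq1$ we have $\re s>0$ and $|s|\le1/\ell$, and the angle $\gamma=|\arg s|$ satisfies $\sin\gamma\le\pi|s|/2$. In particular $\cos\gamma\ge1/2$. For $n\ge1$ let
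$$k_n=\frac1{1+(n-1)s}-\frac1{1+ns}=\frac{s}{(1+(n-1)s)(1+ns)} .$$
The arguments of the two factors in the denominator lie between $0$ and $\arg s$, so $|\arg k_n|\le\gamma$. The principal square root $g_n$ of $k_n$ therefore belongs to the disc algebra and vanishes at $1$. It satisfies $|g_n|^2\le2\re k_n$ and $|g_n-\bar g_n|\le\pi|s||g_n|$. For $\zeta\ne1$ and $m\ge0$ we have $\sum_{n>m}k_n=(1+ms)^{-1}$ and $|1+ms|\ge\max(1,m|s|)$. Hence on the closed disc
\begin{equation}\label{scalar}
\sum_{n\ge1}|g_n|^2\le2,\qquad\sum_{n>m}|g_n-\bar g_n|^2\le\frac{2\pi^2|s|^2}{|1+ms|}\le\frac{20}{\ell\max(\ell,m)} .
\end{equation}

Take $r$ from Lemma \ref{accretive}, and put $w=I-r$ and $t_n=g_n(w)$. Since $g_n$ is a uniform limit of polynomials vanishing at $1$, the operator $t_n$ lies in the norm closure of $J\cap\cl K$. Let $W$ be a unitary dilation of $w$. For a bounded Borel function $g$ on the circle let $\Psi(g)$ be the compression of $g(W)$ to $H$. The map $\Psi$ is unital and completely positive, and $\Psi(g)=g(w)$ on the disc algebra. The operator $\Psi(1_{\{1\}})$ is the SOT limit of $\frac1m\sum_{j<m}w^j$. It vanishes on the dense range of $I-w$, so it is zero. Consequently
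$$\sum_{n=1}^mt_n^2=I-\Psi((1+ms)^{-1})\longrightarrow I\quad\text{in SOT}.$$
By (\ref{scalar}) the row and the column $(t_n)_{n\geq 1}$ have norm at most $\sqrt2$. Likewise the row and the column $(t_n^*-t_n)_{n>m}$ have norm at most $(20/(\ell\max(\ell,m)))^{1/2}$. Therefore in the identities
$$\sum_nt_n^*t_n-I=\sum_n(t_n^*-t_n)t_n,\qquad\sum_nt_nt_n^*-I=\sum_nt_n(t_n^*-t_n)$$
the series on the right converge in norm. Their sums belong to $\cl K$ and have norm at most $7/\ell$.

Choose $a_n\in J\cap\cl K$ with $\sum_n\|a_n-t_n\|\le1/\ell$. Each of the operators $\sum a_n^*a_n$, $\sum a_na_n^*$ and $a=\sum a_n^2$ differs from $I$ by an element of $\cl K$ of norm at most $11/\ell$. For large $\ell$ the operator $a$ is invertible in $A$, and the sequences $a_n$ and $b_n=a^{-1}a_n$ have the required properties. $\qquad\Box$

\section{Similarity of nests in von Neumann algebras}

We keep the notation of section 2 and introduce two relations between projections $e,f\in D$. We write $e\ll f$ if $eE\precsim fE$ in $M$ for every interval $E$ of $\cl N$. We write $e\approx f$ if for every $\epsilon>0$ there are $x\in fAe$ and $y\in eAf$ with
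\begin{equation}\label{approx}
yx=e,\qquad xy=f,\qquad x-y^*\in\cl K,\qquad\|x-y^*\|\le\epsilon .
\end{equation}
In this situation $x^*x-e=(x^*-y)x$, so $\|x\|\le1+\epsilon$, and similarly $\|y\|\le1+\epsilon$. It follows that $\approx$ is an equivalence relation. It holds for projections which are equivalent in $D$. The partial isometry $u$ in the polar decomposition of $x$ goes from $e$ to $f$, and $y^*=u|x|^{-1}$, with the inverse taken in $eMe$. Hence
\begin{equation}\label{polar}
x-u=(x-y^*)|x|(I+|x|)^{-1}\in\cl K,\qquad\|x-u\|\le\epsilon .
\end{equation}

The next four lemmas lead to the absorption theorem, Theorem \ref{absorb}. The first two treat $\sigma$-finite projections, and the other two remove that restriction.

\begin{lemma}\label{copies}
Let $e$ be a $\sigma$-finite null projection with $e\ll f$, and let $(F_m)$ be a sequence of finite subnests. There are partial isometries $u_m\in M\cap F_m'$ with $u_m^*u_m=e$ whose range projections are pairwise orthogonal and lie under $f$.
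\end{lemma}
\textbf{Proof} Assume $e\neq0$. List the atoms of $F_1$, then those of $F_2$, and so on, as $E_1,E_2,\dots$. It suffices to find pairwise orthogonal projections $q_j\le fE_j$ with $eE_j\precsim q_j$.

Call $G$ a mixed interval if $G=\sum c_iE^i$, where the $c_i$ are orthogonal central projections of $M$ and the $E^i$ are intervals. Then $eG\precsim fG$. By Lemma \ref{basic}(iii) and a maximality argument, $c(eG)$ is a sum of orthogonal central projections $c'_i$ for which there are $P_i\in\cl N$ with $c_i'\le c(eGP_i)c(eGP_i^\bot)$. The mixed intervals $G'=\sum c_i'GP_i$ and $G''=\sum c_i'GP_i^\bot$ are orthogonal, lie under $G$, and satisfy $c(eG')=c(eG'')=c(eG)$. Repeating this, we find under any interval $E$ an orthogonal sequence of mixed intervals $G$ with $c(eG)=c(eE)$. This sequence tends to $0$ in SOT. By Lemma \ref{basic}(iii) and (\ref{comp}), each of its terms satisfies $eE\precsim eG\precsim fG$.

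Let $\phi$ be a normal state with support $e$, and let $k\mapsto j(k)$ take each value in $\mathbb N$ infinitely often. By the last paragraph we can choose recursively mixed intervals $G_k\le E_{j(k)}$ and partial isometries $v_k\in M$ with
$$v_k^*v_k=eE_{j(k)},\qquad v_kv_k^*\le fG_k,\qquad\phi(v_i^*G_kv_i)\le2^{-k}\quad(i<k).$$
The projections $f,G_1,G_2,\dots$ commute. So the $p_k=fG_k\prod_{l>k}G_l^\bot$ are pairwise orthogonal projections, and
$$\phi(v_k^*p_k^\bot v_k)\le\sum_{l>k}\phi(v_k^*G_lv_k)\le2^{-k}.$$
Put $q_j=\sum_{j(k)=j}p_k$ and $w_j=\sum_{j(k)=j}2^{-k}p_kv_k\in q_jMeE_j$. Let $g\le eE_j$ be a projection with $w_jg=0$. Whenever $j(k)=j$ we have $p_kv_kg=0$, so $g\le v_k^*p_k^\bot v_k$ and $\phi(g)\le2^{-k}$. Hence $g=0$. The right support of $w_j$ is therefore $eE_j$, and $eE_j\precsim q_j$. $\qquad\Box$

\begin{lemma}\label{absorb0}
If $e$ is a $\sigma$-finite null projection, $e\ll f$ and $ef=0$, then $e+f\approx f$.
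\end{lemma}
\textbf{Proof} Let $0<\delta\le1$. For each $k\ge1$ take sequences $(a_{k,n})_n$, $(b_{k,n})_n$ from Theorem \ref{partition} with $\epsilon=\delta^24^{-k}/2$. Choose finite subnests $F_{k,n}$ with $a_{k,n},b_{k,n}\in J_{F_{k,n}}$, and let $u_{k,n}$ be the partial isometries given by Lemma \ref{copies} for this countable family. Define
$$x_0=y_0=e,\qquad x_k=\sum_nu_{k,n}a_{k,n},\qquad y_k=\sum_nb_{k,n}u_{k,n}^*\qquad(k\ge1).$$
The series converge in SOT. Their terms belong to $J$, because $u_{k,n}$ commutes with $F_{k,n}$. So $x_k\in fAe$ and $y_k\in eAf$ for $k\ge1$. Orthogonality of the ranges gives
$$y_kx_k=e,\qquad y_jx_k=x_j^*x_k=y_jy_k^*=0\quad(j\ne k)$$
for $j,k\ge0$, and $x_k^*x_k=\sum_na_{k,n}^*a_{k,n}$, $y_ky_k^*=\sum_nb_{k,n}b_{k,n}^*$ for $k\geq1$. In particular the row $(x_k)$ and the column $(y_k)$ have norm at most $2$. The operator $h_k=x_k-y_k^*$ satisfies
$$h_k^*h_k=(x_k^*x_k-e)+(y_ky_k^*-e),$$
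so $h_k\in\cl K$ and $\|h_k\|\le2^{-k}\delta$. Also $h_0=0$.

The operator $g=f-\sum_{k\ge1}x_ky_k\in fAf$ is an idempotent with $gx_k=0=y_kg$ for all $k\ge0$. Put
$$x=g+\sum_{k\ge0}x_{k+1}y_k,\qquad y=g+\sum_{k\ge0}x_ky_{k+1}.$$
Then $x\in fA(e+f)$, $y\in(e+f)Af$, $yx=e+f$ and $xy=f$. Since $x_jy_k-y_j^*x_k^*=h_jy_k-y_j^*h_k^*$, we have
$$x-y^*=\sum_{k\ge0}(h_{k+1}y_k-y_{k+1}^*h_k^*)-\sum_{k\ge1}(h_ky_k-y_k^*h_k^*).$$
These series converge absolutely. Thus $x-y^*\in\cl K$ and $\|x-y^*\|\le8\delta$. $\qquad\Box$

\bigskip

For a projection $p\in M$ let $d(p)$ be the least infinite cardinal $\lambda$ such that $pH=[M'V]$ for a set $V$ of at most $\lambda$ vectors. Then $p$ is $\sigma$-finite exactly when $d(p)=\aleph_0$, and $p\precsim q$ implies $d(p)\le d(q)$. Moreover $p$ is an orthogonal sum of at most $d(p)$ projections which are $\sigma$-finite.

Given $\cl S\subset\cl N$, we call $Q-P$ an \textbf{$\cl S$-interval} if $P,Q\in\cl S$. We call it an \textbf{$\cl S$-gap} if at most one $T\in\cl S$ satisfies $P\le T\le Q$.

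\begin{lemma}\label{gaps}
Let $e,f\in D$ be projections and $\cl S\subset\cl N$. If $eE\precsim fE$ for all $\cl S$-intervals and all $\cl S$-gaps $E$, then $e\ll f$.
\end{lemma}
\textbf{Proof} Consider an interval which is not a gap. Cut it at the infimum and at the supremum of the elements of $\cl S$ between its endpoints, and at one of these elements. The two outer pieces are gaps, and the two inner pieces are treated symmetrically. So it suffices to consider $E=Q-T_0$, where $Q$ is the supremum of a strictly increasing family $(T_\beta)_{\beta<\mu}$ in $\cl S$ and $\mu$ is an infinite regular cardinal. If $\mu=\aleph_0$, then $E$ is a sum of $\cl S$-intervals and we are done. Let $\mu$ be uncountable and put $g=fE$. By maximality it is enough to find, under any nonzero central projection $c_0$, a nonzero central projection $c$ with $ceE\precsim g$.

We first choose $c$ so that one of the following holds:
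\begin{itemize}
\item $d(cg)=\aleph_0$;
\item $h\precsim g$ for every projection $h\le c$ with $d(h)\le d(cg)$.
\end{itemize}
If $c_0g=0$, take $c=c_0$. Otherwise take a nonzero $\sigma$-finite $g_0\le c_0g$ and a maximal orthogonal family $(g_i)_{i\in\Lambda}$ of subprojections of $g$ equivalent to $g_0$. The comparison theorem gives a nonzero central $c\le c(g_0)$ with $c(g-\sum g_i)\precsim g_0$. So $d(cg)\le\max(|\Lambda|,\aleph_0)$. If $\Lambda$ is countable, the first alternative holds. If not, the second holds, because by (\ref{comp}) a $\sigma$-finite projection under $c$ is subequivalent to any sum of infinitely many $g_i$.

Let $\lambda=d(cg)$. For each $\beta$ we have $ce(T_\beta-T_0)\precsim cg$. If $\lambda\ge\mu$, this gives $d(ceE)\le\mu\lambda=\lambda$, and $ceE\precsim g$ by the choice of $c$.

Suppose $\lambda<\mu$, and write $cgH=[M'V]$ with $|V|\le\lambda$. For $\xi\in V$ the numbers $\|(Q-T_\beta)\xi\|$ decrease to $0$. As $\mu$ is regular and uncountable, they are eventually $0$, and one $\beta$ serves for all $\xi\in V$. Then $cf(Q-T_\beta)=0$, so $ce(T_\gamma-T_\beta)=0$ for all $\gamma>\beta$. Hence $ceE=ce(T_\beta-T_0)\precsim g$. $\qquad\Box$

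\begin{lemma}\label{decompose}
If $e\ll f$, there are orthogonal $\sigma$-finite projections $p_i\in D$ with sum $I$ which commute with $e,f$ and satisfy $ep_i\ll fp_i$.
\end{lemma}
\textbf{Proof} We use induction on $\kappa=d(I)$. There is nothing to prove if $\kappa=\aleph_0$. So let $\kappa$ be uncountable and $H=[M'\xi_\alpha:\alpha<\kappa]$.

For $\xi\in H$ the set $\cl N\xi$ is separable, since $\|Q\xi-P\xi\|^2=\|Q\xi\|^2-\|P\xi\|^2$ for $P\le Q$. Choose a countable $\cl S(\xi)\subset\cl N$ such that $\cl S(\xi)\xi$ is dense in $\cl N\xi$. We include in it the projections $\sup\{P:\|P\xi\|^2\le t\}$ and $\inf\{P:\|P\xi\|^2\ge t\}$ for all rational $t\in[0,\|\xi\|^2]$. If $\|P\xi\|^2<t<t'<\|Q\xi\|^2$ with $t,t'$ rational, the supremum for $t$ and the infimum for $t'$ are distinct and lie between $P$ and $Q$. So every $\cl S(\xi)$-gap annihilates $\xi$.

Let $(v_E)$ be a family in $M$ indexed by the intervals. We say that a pair of sets $V\subset H$, $\cl S\subset\cl N$ is closed for this family if $\cl S(\xi)\subset\cl S$ for all $\xi\in V$, and $V$ is invariant under $e$, $f$, the elements of $\cl S$, and the operators $v_E,v_E^*$ for all $\cl S$-intervals $E$. In that case the projection $p$ onto $[M'V]$ belongs to $D$, commutes with $e$, $f$ and these $v_E$, and is orthogonal to every $\cl S$-gap. Increasing unions of closed pairs are closed. For infinite $\lambda$, a pair of sets of cardinality at most $\lambda$ can be enlarged, in countably many steps, to such a pair which is closed for two given families.

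Now choose partial isometries $v_E$ from $eE$ into $fE$. If a pair is closed for $(v_E)$, its projection $p$ satisfies
\begin{equation}\label{rest}
ep^\bot\ll fp^\bot .
\end{equation}
This follows from Lemma \ref{gaps}: for an $\cl S$-interval use $v_Ep^\bot$, and for an $\cl S$-gap note that $p^\bot E=E$.

We construct an increasing family of pairs $(V_\alpha,\cl S_\alpha)$, $\alpha<\kappa$, closed for $(v_E)$ and of cardinality at most $\max(|\alpha|,\aleph_0)$. Denote their projections by $r_\alpha$. Start with the empty sets and take unions at limit ordinals. Given the pair with index $\alpha$, use (\ref{rest}) to choose partial isometries $w_E$ from $er_\alpha^\bot E$ into $fr_\alpha^\bot E$. Choose the next pair closed for both $(v_E)$ and $(w_E)$, with $\xi_\alpha\in V_{\alpha+1}$.

The projections $q_\alpha=r_{\alpha+1}-r_\alpha$ have sum $I$, commute with $e,f$, and satisfy $d(q_\alpha)<\kappa$. For an $\cl S_{\alpha+1}$-interval $E$, the operator $w_Er_{\alpha+1}$ shows that $eq_\alpha E\precsim fq_\alpha E$. For an $\cl S_{\alpha+1}$-gap $E$ we have $q_\alpha E=0$. So $eq_\alpha\ll fq_\alpha$ by Lemma \ref{gaps}. It remains to apply the induction hypothesis to each nest $q_\alpha\cl N$ in $q_\alpha Mq_\alpha$. $\qquad\Box$

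\begin{theorem}\label{absorb}
Suppose that $M$ is $\sigma$-finite or that $\cl K=M$. If $e$ is null, $e\ll f$ and $ef=0$, then $e+f\approx f$.
\end{theorem}
\textbf{Proof} The first case is Lemma \ref{absorb0}. In the second, take $(p_i)$ from Lemma \ref{decompose}. Then $(e+f)p_i\approx fp_i$ by Lemma \ref{absorb0}. Choose operators as in (\ref{approx}) for each $i$, with the same $\epsilon$, and take their direct sums. $\qquad\Box$

\bigskip

We come to our main result.

\begin{theorem}\label{main}
Let $\cl N_1,\cl N_2$ be nests in a von Neumann algebra $M$, with injective parts $z_1,z_2$, and let $\theta:\cl N_1\to\cl N_2$ be a nest isomorphism.

A. The following are equivalent:

(i) An invertible element of $M$ implements $\theta$.

(ii) For every $\epsilon>0$ there are an invertible $S\in M$ implementing $\theta$ and a unitary $U\in M$ such that $\|S-U\|<\epsilon$ and $\sup_P\|UPU^*-\theta(P)\|<\epsilon$.

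(iii) There is a unitary $U\in M$ with $\sup_P\|UPU^*-\theta(P)\|<1$.

(iv) The following two conditions hold:
\begin{itemize}
\item[(a)] $Q-P\sim\theta(Q)-\theta(P)$ for all $P\le Q$ in $\cl N_1$;
\item[(b)] there is $v\in M$ with $v^*v=z_1$, $vv^*=z_2$ and $vP=\theta(P)v$ for all $P\in\cl N_1$.
\end{itemize}

B. Let $M$ be $\sigma$-finite and let $\cl K$ be a norm closed, $w^*$-dense ideal of $M$. Then in (ii) we can also arrange that $S-U$ and all the operators $UPU^*-\theta(P)$ belong to $\cl K$.
\end{theorem}
\textbf{Proof} We apply the previous results to the nest $\{P\oplus\theta(P):P\in\cl N_1\}$ in $M_2(M)$ and the ideal $M_2(\cl K)$, where $\cl K=M$ in part A. The symbols $A,D,z,\Phi$ refer to this nest. Let $e_1=I\oplus0$ and $e_2=0\oplus I$. By Lemma \ref{basic}(ii), $z=z_1\oplus z_2$. Condition (a) says that $e_1E\sim e_2E$ for every interval $E$. Condition (b) says that $e_1z$ and $e_2z$ are equivalent in $D$. An invertible element implementing $\theta$ and its inverse amount to a pair $x\in e_2Ae_1$, $y\in e_1Ae_2$ with $yx=e_1$, $xy=e_2$.

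(i)$\Rightarrow$(iv) Take such a pair $x,y$. Compression to an interval $E$ is multiplicative on $A$, so $ExE$ and $EyE$ give (a). In the same way $\Phi(x),\Phi(y)\in Dz$ give (b).

(iv)$\Rightarrow$(ii), and B. By (a) the null projections $e_2z^\bot$ and $e_1z^\bot$ satisfy $e_2z^\bot\ll e_1$ and $e_1z^\bot\ll e_2$. Theorem \ref{absorb} and (b) yield
$$e_1\approx e_1+e_2z^\bot=e_1z+z^\bot\approx e_2z+z^\bot=e_2+e_1z^\bot\approx e_2 .$$
By (\ref{approx}) and (\ref{polar}) there are an invertible $S$ implementing $\theta$ and a unitary $U$ such that $U-S$ and $U-(S^{-1})^*$ lie in $\cl K$ and are as small as we please. The remaining assertions follow from
$$UP-\theta(P)U=\theta(P)^\bot(U-S)P-\theta(P)(U-(S^{-1})^*)P^\bot .$$

(ii)$\Rightarrow$(iii) This is clear.

(iii)$\Rightarrow$(i) We may assume that $U=I$. Let $\gamma=\sup_P\|P-\theta(P)\|<1$. For a finite subnest $F$ of $\cl N_1$, view $I$ as a block matrix with columns indexed by the atoms of $F$ and rows by those of $\theta(F)$. The blocks below the diagonal form a staircase, whose rectangles $\theta(P)^\bot P$ have norm at most $\gamma$. As in Power's proof \cite{power} of Arveson's distance formula, repeated use of Parrott's theorem \cite{parrott} changes the other blocks so that the whole matrix has norm at most $\gamma$. This matrix lies in $M$, since Parrott's completion belongs to the von Neumann algebra generated by the given blocks. Let $k$ be a $w^*$-cluster point of these matrices as $F$ increases, and put $S=I-k$. Then $\|I-S\|\le\gamma$ and $\theta(P)^\bot SP=0$ for all $P$. Similarly there is $T\in M$ with $\|I-T\|\le\gamma$ and $P^\bot T\theta(P)=0$ for all $P$.

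Both operators are invertible, with $\re S\ge1-\gamma$ and $\re T^{-1}\ge0$. So $TS+t=T(S+tT^{-1})$ is invertible for all $t\ge0$. Thus $0$ lies in the unbounded component of the resolvent set of $TS\in\Alg{\cl N_1}$, and $(TS)^{-1}\in\Alg{\cl N_1}$. Hence $S^{-1}=(TS)^{-1}T$ maps $\theta(P)H$ into $PH$, and $S$ implements $\theta$. $\qquad\Box$

\medskip

For a semifinite $M$, part B applies to the closed ideal generated by the finite projections. For $M=B(H)$ with $H$ separable, the implication (iii)$\Rightarrow$(i) is a recent theorem of Davidson \cite{dav24}. In $B(H)$ condition (b) follows from (a) applied to the atoms, so we obtain:

\begin{corollary}
On a Hilbert space of any dimension, a nest isomorphism is implemented by an invertible operator if and only if it preserves the Hilbert dimension of every interval.
\end{corollary}

The next corollary is the form which Larson's theorem on continuous nests takes in a factor.

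\begin{corollary}\label{null}
In a $\sigma$-finite factor any two nests with zero injective part are isomorphic, and every isomorphism between them is implemented by an invertible element.
\end{corollary}
\textbf{Proof} By Lemma \ref{basic}(iii) such a nest has no atoms, so a faithful normal state maps it isomorphically onto $[0,1]$. Its nonzero intervals are infinite and hence equivalent to $I$. Thus (a) holds, and (b) holds with $v=0$. $\qquad\Box$

\medskip

Bhat and Kumar \cite{bhk} proved that a logmodular subalgebra of a separably acting factor, if it is reflexive relative to the factor, is a nest subalgebra. We obtain the converse.

\begin{corollary}
Every nest subalgebra $A$ of a von Neumann algebra $M$ is logmodular: the operators $a^*a$ with $a,a^{-1}\in A$ are norm dense in the positive invertible elements of $M$.
\end{corollary}
\textbf{Proof} If $T\in M$ is positive and invertible, $T^{1/2}$ implements an isomorphism of the nest onto another nest in $M$. Take $S$ as in Theorem \ref{main}(ii) for this isomorphism. Then $a=S^{-1}T^{1/2}$ is invertible in $A$, and $a^*a=T^{1/2}(SS^*)^{-1}T^{1/2}$ is close to $T$. $\qquad\Box$

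\section{Isomorphism and Morita equivalence in factors}

For $i=1,2$ let $\cl N_i$ be a nest in a factor $M_i$, with nest subalgebra $A_i$ and injective part $z_i$. In a factor the algebra determines the nest \cite{gl}. We recall the short argument.

\begin{lemma}\label{lat}
Every projection $R\in M_1$ which is invariant under $A_1$ belongs to $\cl N_1$.
\end{lemma}
\textbf{Proof} For $P\in\cl N_1$ we have $R^\bot PM_1P^\bot R=0$, so $P\le R$ or $R\le P$. Let $P_-$ be the largest element of $\cl N_1$ below $R$ and $P_+$ the least one above $R$. If they differ, $E=P_+-P_-$ is an atom. Then $R-P_-$ is invariant under the factor $EM_1E\subset A_1$, so it is $0$ or $E$. $\qquad\Box$

\medskip

We use two known facts. First, let $p,q$ be nonzero projections in a factor $M$. The bounded right $qMq$-module maps on $pMq$ are exactly the left multiplications by elements of $pMp$, and this correspondence is isometric; the same holds with the sides reversed \cite{pas}, \cite[section 8.5]{bm}. Second, an algebra isomorphism between von Neumann algebras is a $*$-isomorphism followed by conjugation by an invertible element \cite[section 4.1]{sakai}.

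For type I factors the first statement of the next theorem is due to Ringrose \cite{ring}.

\begin{theorem}\label{iso}
Every bounded algebra isomorphism $\rho:A_1\to A_2$ has the form $\rho(a)=S\pi(a)S^{-1}$, where $\pi:M_1\to M_2$ is a $*$-isomorphism and $S\in M_2$ is invertible. The algebras $A_1,A_2$ are isomorphic as Banach algebras if and only if there are a $*$-isomorphism $\pi:M_1\to M_2$ and a nest isomorphism $\pi(\cl N_1)\to\cl N_2$ which satisfies conditions (a) and (b) of Theorem \ref{main}.
\end{theorem}
\textbf{Proof} The second statement follows from the first, Lemma \ref{lat} and Theorem \ref{main}. For the first it suffices to extend $\rho$ to an algebra isomorphism $M_1\to M_2$. If $\cl N_1=\{0,I\}$, then $A_1=M_1$ has no nonzero ideal with zero square. Neither has $A_2$, so $\cl N_2=\{0,I\}$ and we are done.

Otherwise fix $P\in\cl N_1\setminus\{0,I\}$. The range of the idempotent $\rho(P)$ is invariant under $A_2$, so its range projection $Q$ lies in $\cl N_2\setminus\{0,I\}$. The operator $k=\rho(P)-Q$ belongs to $QM_2Q^\bot$, and $(I+k)\rho(P)(I+k)^{-1}=Q$. We may therefore assume that $\rho(P)=Q$. Then $\rho$ maps $PM_1P^\bot$ onto $W=QM_2Q^\bot$.

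We claim that a bounded right $A_2$-module map $T$ on $W$ is left multiplication by an element of $QM_2Q$. Let $R\in\cl N_2$ with $Q<R<I$, and put $E=R-Q$. The map $T$ leaves $QM_2E$ invariant. For $w\in QM_2E$, $m\in EM_2E$ and $n\in EM_2R^\bot\subset A_2$ we have
$$T(wm)n=T(wmn)=T(w)mn .$$
As $M_2$ is a factor, $T(wm)=T(w)m$. So on $QM_2E$ the map $T$ is left multiplication by a unique $t\in QM_2Q$. By uniqueness $t$ does not depend on $R$. Let $R_0=\sup\{R\in\cl N_2:R<I\}$. If $R_0=I$, the identities $T(w)R=T(wR)=twR$, $w\in W$, prove the claim. If $R_0<I$, then $R_0^\bot M_2R_0^\bot\subset A_2$, so on $QM_2R_0^\bot$ the map $T$ is left multiplication by some $t'$. This proves the claim when $R_0=Q$. When $R_0>Q$, take $R=R_0$ and $w,n$ as above. Then $t'wn=T(wn)=twn$, so $t'=t$ and the claim follows.

Apply the claim to the maps $w\mapsto\rho(m\rho^{-1}(w))$, $m\in PM_1P$, and argue symmetrically with $\rho^{-1}$. We get a bounded isomorphism $\rho_1:PM_1P\to QM_2Q$ with $\rho(mw)=\rho_1(m)\rho(w)$ for $w\in PM_1P^\bot$. It agrees with $\rho$ on $PA_1P$. The map
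$$\sigma:PM_1\to QM_2,\qquad\sigma(x)=\rho_1(xP)+\rho(xP^\bot),$$
is a bounded bijection. It satisfies $\sigma(mxa)=\rho_1(m)\sigma(x)\rho(a)$ for $m\in PM_1P$ and $a\in A_1$. Conjugation by $\sigma$ thus identifies the bounded left module maps on $PM_1$ with those on $QM_2$. These are the right multiplications by $M_1$ and by $M_2$. So there is an algebra isomorphism $\tilde\rho:M_1\to M_2$ with $\sigma(xb)=\sigma(x)\tilde\rho(b)$ for $b\in M_1$, and it extends $\rho$. $\qquad\Box$

\medskip

Recall that two von Neumann algebras are Morita equivalent in Rieffel's sense exactly when they become $*$-isomorphic after tensoring with some $B(L)$. Recall also that if projections $p,q$ of a von Neumann algebra $N$ have the same central support, then $p\otimes I\sim q\otimes I$ in $N\wt B(L)$ for all sufficiently large $L$; see \cite[section 8.5]{bm}.

\begin{theorem}\label{morita}
The following are equivalent:

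(i) The algebras $A_1,A_2$ are weak$^*$ Morita equivalent.

(ii) The factors $M_1,M_2$ are Morita equivalent, and there are a nest isomorphism $\theta:\cl N_1\to\cl N_2$, a nonzero Hilbert space $L$ and a $*$-isomorphism
$$\pi:z_1M_1z_1\wt B(L)\to z_2M_2z_2\wt B(L)$$
with $\pi(Pz_1\otimes I)=\theta(P)z_2\otimes I$ for all $P\in\cl N_1$. (The case $z_1=z_2=0$ is allowed.)
\end{theorem}
\textbf{Proof} (ii)$\Rightarrow$(i) Enlarge $L$ and replace $M_i,\cl N_i$ by $M_i\wt B(L)$, $\cl N_i\otimes I$. This does not change the Morita class of $A_i$, and by Lemma \ref{basic}(ii) it replaces $z_i$ by $z_i\otimes I$. So we may assume that $M_1=M_2=M$, that all nonzero intervals and the nonzero $z_i$ are equivalent to $I$, and that $\pi$ maps $z_1Mz_1$ onto $z_2Mz_2$ with $\pi(Pz_1)=\theta(P)z_2$.

If $z_1\ne0$, choose isometries $w_i\in M$ with $w_iw_i^*=z_i$. Then $\sigma(m)=w_2^*\pi(w_1mw_1^*)w_2$ defines an automorphism of $M$. The partial isometry $v=w_2\sigma(w_1)^*$ goes from $\sigma(z_1)$ to $z_2$, and $v\sigma(m)v^*=\pi(m)$ for $m\in z_1Mz_1$. After replacing $\cl N_1$ by $\sigma(\cl N_1)$, conditions (a) and (b) of Theorem \ref{main} hold. If $z_1=0$ they hold as they stand. Let
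\begin{align*}
X&=\{x\in M:\theta(P)^\bot xP=0\text{ for all }P\in\cl N_1\},\\
Y&=\{y\in M:P^\bot y\theta(P)=0\text{ for all }P\in\cl N_1\}.
\end{align*}
By Theorem \ref{main} there are $S\in X$ with $S^{-1}\in Y$ and with $\|S\|,\|S^{-1}\|$ arbitrarily close to $1$. So $X,Y$ is a context for $A_1,A_2$.

(i)$\Rightarrow$(ii) Let $M_1$ act on $H$. Take a context $X,Y$ for $A_1$ and $B=\beta(A_2)\subset B(K)$, with $x_\mu y_\mu\to I_K$ as in section 1. In particular $K=[XH]$.

Let $t\in M_1'$ and $x\in X$. The entries of $y_\mu x$ lie in $A_1$ and commute with $t$. Hence $x_\mu(t\otimes I)y_\mu x\xi=x_\mu y_\mu xt\xi$ converges weakly to $xt\xi$ for $\xi\in H$. So there is $\tilde t\in B(K)$ with $\|\tilde t\|\le\|t\|$ and $\tilde tx=xt$ for all $x\in X$. Evaluating on $XH$, we see that $y\tilde t=ty$ for $y\in Y$, that $\tilde t$ commutes with $B$, and that $t\mapsto\tilde t$ is a normal unital homomorphism. Being contractive, it preserves adjoints. Therefore
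$$N=\{t\oplus\tilde t:t\in M_1'\}'\subset B(H\oplus K)$$
is a factor which contains $A_1,B,X,Y$ in its four corners. With $e_1=I_H\oplus0$ and $e_2=0\oplus I_K$ we have $e_1Ne_1=M_1$. Put $N_2=e_2Ne_2$.

For $P\in\cl N_1$ let $\theta_0(P)$ be the projection onto $[XPH]$. It lies in $N_2$ and is invariant under $B$, and $[Y\theta_0(P)K]=PH$. Conversely let $Q\in N_2$ be a projection invariant under $B$. The space $[YQK]$ is invariant under $M_1'$ and $A_1$. By Lemma \ref{lat} it is $PH$ for some $P\in\cl N_1$, and then $\theta_0(P)=Q$. So the $B$-invariant projections of $N_2$ form a nest $\cl N_0$, and $\theta_0:\cl N_1\to\cl N_0$ is a nest isomorphism. If $b\in N_2\cap\Alg{\cl N_0}$, then $YbX\subset A_1$ and so $XYbXY\subset B$. Since $I_K$ is in the $w^*$-closed span of $XY$, it follows that $b\in B$. Thus $B=N_2\cap\Alg{\cl N_0}$.

Let $D,z,\Phi$ refer to the nest $\{P\oplus\theta_0(P):P\in\cl N_1\}$ in $N$. Its nest subalgebra contains $X$ and $Y$. By Lemma \ref{phi}, $e_1z=\Phi(e_1)$ is in the $w^*$-closed span of $\Phi(Y)\Phi(X)\subset De_2zD$. The same holds with $e_1,e_2$ interchanged, so $e_1z$ and $e_2z$ have the same central support in $D$. Hence for large $L$ there is a partial isometry in $D\wt B(L)$ from $e_1z\otimes I$ to $e_2z\otimes I$. By Lemma \ref{basic}(ii), $e_1z$ and $e_2z$ are the injective parts of $\cl N_1$ and $\cl N_0$. Conjugation by this partial isometry gives the isomorphism $\pi$ for these two nests. The corners $M_1,N_2$ of the factor $N$ are Morita equivalent, so (ii) holds for the pairs $(M_1,\cl N_1)$ and $(N_2,\cl N_0)$.

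Finally, Theorem \ref{iso} applied to $\beta^{-1}:B\to A_2$ shows that (ii) holds for $(N_2,\cl N_0)$ and $(M_2,\cl N_2)$, with $L=\mathbb C$. Composing the isomorphisms completes the proof. $\qquad\Box$

\medskip

In type I factors $z_i$ is the sum of the atoms, and all atoms have the same dimension after ampliation. Condition (ii) then says only that the nests are isomorphic, which is the weak$^*$ part of \cite[Theorem 2.9]{ele}. Two other cases can be read off at once.

\begin{corollary}
(i) If $z_1=z_2=0$, then $A_1,A_2$ are weak$^*$ Morita equivalent if and only if the factors are Morita equivalent and the nests are isomorphic.

(ii) If $z_1=I$ and $z_2=I$, in particular if both factors are finite, then $A_1,A_2$ are weak$^*$ Morita equivalent if and only if, for some $L$, a $*$-isomorphism of $M_1\wt B(L)$ onto $M_2\wt B(L)$ carries $A_1\wt B(L)$ onto $A_2\wt B(L)$.
\end{corollary}

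\section{A counterexample in factors of type II$_\infty$ and III}

In $B(H)$ the order type decides Morita equivalence, and the order type together with the dimensions of the intervals decides similarity. We show that both statements fail in other infinite factors.

\begin{theorem}
There are separably acting factors of type II$_\infty$ and of type III which contain two nests of order type $[0,1]$ with the following properties. All nonzero intervals of both nests are equivalent to $I$, but the nest subalgebras are neither isomorphic as Banach algebras nor weak$^*$ Morita equivalent. In particular the nests are not similar in the factor.
\end{theorem}
\textbf{Proof} Let $R$ be the hyperfinite II$_1$ factor, with trace $\tau$, and let $\cl R$ be a nest in $R$ without atoms. Let $\cl V$ be the nest of projections of $L^2[0,1]$ onto the spaces $L^2[0,t]$. Let $M_0$ be either $\mathbb C$ or a separably acting type III factor. In
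$$M=R\wt B(L^2[0,1])\wt M_0$$
consider the nests $\cl N_1=\cl R\otimes I\otimes I$ and $\cl N_2=I\otimes\cl V\otimes I$. Their nonzero intervals are infinite, hence equivalent to $I$.

For every normal state $\omega$ of $B(L^2[0,1])\wt M_0$ the state $\tau\otimes\omega$ is $\cl N_1$-central, so $z_1=I$. An $\cl N_2$-central state would restrict to a $\cl V$-central state of $B(L^2[0,1])$. There is none, since $\cl V$ has no atoms, so $z_2=0$. Theorems \ref{iso} and \ref{morita} now give the result. $\qquad\Box$

\medskip

Nests with zero injective part also arise without any given tensor decomposition. Let $\alpha$ be a flow on a von Neumann algebra $N$ which has no invariant normal state, and suppose that $M=N\rtimes_\alpha\mathbb R$ is a $\sigma$-finite factor. Let $\cl N$ be the spectral nest of the generator of the canonical unitary group in $M$. An $\cl N$-central state would restrict to an invariant normal state of $N$, so the injective part of $\cl N$ is zero. Hence $M$ is infinite and can be identified with $M\wt B(L^2[0,1])$. By Corollary \ref{null}, $\cl N$ is then similar in $M$ to $I\otimes\cl V$. Up to isomorphism, its nest subalgebra depends only on the factor $M$ and not on the flow.

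\end{document}
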